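\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Arb}{\mathcal A}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Non-abelian Alexander duality]{Non-abelian Alexander duality for decompositions of the $4$-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every decomposition $D^4=A\cup B$ has a preferred side, chosen once and for all, with the following property: a link bounding at most two standardly embedded preferred sides and any number of slice disks is homotopically trivial. No assumption is made on the decompositions or on their linking. This gives a topological arbiter satisfying the one-sided form of the Bing doubling axiom, and it rules out $A-B$ slicings of essential links in which all but two decompositions are elementary. We also determine which pairs of $4$-manifolds contain the two sides of a decomposition when the embeddings are not required to be standard. It follows that an arbiter which ignores the embedding depends only on first homology.
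\end{abstract}

\maketitle

\section{Introduction}

Freedman's approach to $4$-dimensional topological surgery for free groups \cite{F1}, \cite{F2} leads to a question about decompositions $D^4=A\cup B$ which extend the genus one Heegaard splitting of $S^3$. We refer to a side $M$ of a decomposition, together with its position in $D^4$, as a \emph{piece}. The other side is denoted $M^c$, and the core of the solid torus $M\cap S^3$ is the \emph{attaching curve} of $M$. By Alexander duality, exactly one of the two attaching curves is rationally null-homologous in its side. Disjoint pieces selected by this rule have attaching curves with vanishing linking numbers.

One would like a rule which does for Milnor's invariants what Alexander duality does for linking numbers. It should select one side of every decomposition, in such a way that disjoint selected sides can be attached only to homotopically trivial links. Such a rule would prove Freedman's conjecture that the Borromean rings are not $A-B$ slice. Freedman and Krushkal \cite{FK1} called selection rules \emph{topological arbiters}, and expressed the desired property as a Bing doubling axiom.

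Obstructions of this kind are known for restricted families of decompositions \cite{FL}, \cite{K2}, \cite{K3}, and they give rise to uncountably many arbiters \cite{FK1}. For general decompositions the results point in the other direction. Krushkal \cite{K1} constructed a decomposition in which one side re-embeds in a thickened punctured torus and the other in a collar, so no rule depending only on the abstract manifolds can work. There is a piece whose standard copies are bounded by the Hopf link but not by the Borromean rings \cite{K4}, and the $A-B$ slice problem for generalized Borromean rings has solutions up to link homotopy \cite{FK2}, \cite{FK3}. It is asked in \cite{K1}, \cite{K2} whether, in every decomposition, one of the two \emph{given embeddings} is robust, meaning that its disjoint standard copies are bounded only by homotopically trivial links.

Our main result is a duality theorem for link homotopy which holds for all decompositions. Two pieces are \emph{equivalent} if a self-homeomorphism of $D^4$ takes one to the other.

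\begin{thm}\label{main}
There is a function $\Arb$ from equivalence classes of pieces to $\{0,1\}$ with the following properties.
\begin{enumerate}
\item $\Arb(M)+\Arb(M^c)=1$ for every piece $M$.
\item Consider at most two pieces with $\Arb=1$ and any finite number of properly embedded locally flat disks, all disjoint in $D^4$. Then the link formed by the attaching curves of the pieces and the boundaries of the disks is homotopically trivial.
\end{enumerate}
\end{thm}

Thus the question of \cite{K1} has a positive answer when at most two copies of the embedding are used and the remaining components bound disks. Moreover, the two pieces may come from unrelated decompositions. The function $\Arb$ is not homological. One component of the Borromean rings bounds a punctured torus in the complement of disks for the other two, so a neighborhood of this surface has $\Arb=0$, although its attaching curve is null-homologous.

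Call a decomposition \emph{elementary} if one of its sides contains disjoint locally flat disks, with boundary in its solid torus, whose boundaries form a homotopically essential link together with the meridian of that solid torus. Examples are the decomposition into a $2$-handle and a collar, and those in which one side is a collar with $2$-handles attached along an iterated Bing double.

\begin{cor}\label{AB}
In any $A-B$ slicing of a homotopically essential link, at least three of the decompositions are not elementary. In particular, the Borromean rings are not $A-B$ slice with one elementary and two arbitrary decompositions.
\end{cor}

We do not prove Theorem \ref{main} for three pieces. That statement would give the full $A-B$ slice conjecture, which is therefore not settled here. The failure of disk embedding for free groups has recently been announced in \cite{O}; for the positive theory see \cite{FQ}, \cite{K5}. The argument of \cite{O} cuts a manifold homotopy equivalent to a graph along hypersurfaces, and it uses the resulting complementarity of restriction maps in cohomology. It does not assign an invariant to a decomposition. Our results are independent of \cite{O} and have no homological hypotheses.

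The second theorem shows that the dependence on the embedding cannot be avoided by any duality finer than homology. For smooth pieces $M,M'$ with attaching curves $\gamma,\gamma'$, write $M\hookrightarrow M'$ if there is a smooth embedding $f\colon M\to M'$ with $f^{-1}(S^3)=M\cap S^3$ and $f(\gamma)=\gamma'$. It need not extend to $D^4$.

\begin{thm}\label{tensor}
Let $M,N$ be smooth pieces with attaching curves $\gamma,\delta$. There is a smooth decomposition $D^4=A\cup B$ with $A\hookrightarrow M$ and $B\hookrightarrow N$ if and only if
$$\gamma\otimes\delta=0\ \text{ in }\ H_1(M;\Z)\otimes H_1(N;\Z).$$
\end{thm}

\begin{cor}\label{intrinsic}
Let $\mathcal B$ be a $\{0,1\}$-valued function on smooth pieces such that $\mathcal B(M)+\mathcal B(M^c)=1$, and $\mathcal B(M)\le \mathcal B(M')$ whenever $M\hookrightarrow M'$. Then $\mathcal B(M)$ depends only on the isomorphism class of the pair $(H_1(M;\Z),\gamma)$.
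\end{cor}

The example of \cite{K1} is the case of a thickened surface and a collar, and it is an ingredient in the proof of Theorem \ref{tensor}. A related flexibility of splittings of $S^4$ was found by Lickorish \cite{L}.

The function $\Arb$ is not defined by a formula. The requirements on it are clauses with at most two literals, so it exists unless there is a finite cycle of contradictory implications. Since the embeddings are standard, a sequence of implications is realized by a nested sequence of pieces in one $4$-ball, with disks between consecutive pieces. In the complement of these disks there is an Alexander duality with nilpotent coefficients. The side it selects depends on the whole sequence, but this dependence stops once a certain Hirsch length is maximal. Joining a maximal sequence to its reverse gives a contradiction.

Section \ref{background} contains the definitions and the proof of Corollary \ref{AB}. Section \ref{coefficients} collects the homological tools. Nested sequences are studied in section \ref{chains}, and Theorem \ref{main} is proved in section \ref{proof}. The last section proves Theorem \ref{tensor} and Corollary \ref{intrinsic}.

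\section{Decompositions, arbiters and the $A-B$ slice problem}\label{background}

We work in the topological category, except in section \ref{reembedding}. Homeomorphisms are allowed to reverse orientation.

\begin{definition}
A \emph{decomposition} is a pair of compact codimension zero submanifolds $A,B$ with $A\cup B=D^4$, meeting along their common frontier $Y$, such that $\partial^+A=A\cap S^3$ and $\partial^+B=B\cap S^3$ form a genus one Heegaard splitting. The \emph{wall} $Y$ is a properly embedded bicollared $3$-manifold, and its boundary is the Heegaard torus.
\end{definition}

Longitudes are always zero-framed. Hence the longitude of each solid torus is the meridian of the other one.

\begin{definition}[\cite{F2}, \cite{FL}]
Let $L=(l_1,\dots,l_n)$ be a link and $(l_1',\dots,l_n')$ an untwisted parallel copy. An \emph{$A-B$ slicing} of $L$ consists of decompositions $(A_i,B_i)$ and $2n$ disjoint pieces, equivalent to the $A_i$ and the $B_i$, with attaching curves $l_i$ and $l_i'$ respectively.
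\end{definition}

An arbiter \cite{FK1} is a function on pieces which is invariant under ambient isotopy, satisfies (1) of Theorem \ref{main}, and is monotone under inclusions of pieces with the same solid torus. The function $\Arb$ is monotone. Indeed, if $M\subset M'$, then $M$ and a slightly shrunken copy of $(M')^c$ are disjoint and are attached to the Hopf link, so they do not both have value $1$.

The Bing doubling axiom concerns the piece $D(M_1,M_2)$ formed by attaching standard copies of $M_1,M_2$ to a collar along the Bing double of its core. It requires this piece to have value $1$ when $M_1$ and $M_2$ do. The pieces $M_1$, $M_2$ and $D(M_1,M_2)^c$ give disjoint pieces attached to the Borromean rings. So $\Arb$ satisfies the axiom whenever $M_1$ is arbitrary and $M_2$ is the $2$-handle.

We will use three facts about link homotopy.

\begin{itemize}
\item[(H1)] Slice links are homotopically trivial \cite{Gi}, \cite{Go}.
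\item[(H2)] Let $R(X_1,\dots,X_n)$ be the quotient of the free associative $\Q$-algebra on the $X_i$ by all monomials with a repeated letter. If $L$ is homotopically trivial, with meridians $x_1,\dots,x_n$, then $x_i\mapsto 1+X_i$ defines a homomorphism $\mu$ from $\pi_1(S^3\smallsetminus L)$ to the units of $R(X_1,\dots,X_n)$. If $l$ is a knot in the complement with $\mu(l)=1$, then $L\cup l$ is homotopically trivial \cite{M}.
\item[(H3)] Suppose a link in the standard solid torus is homotopically essential together with the meridian. Then substituting it, with zero framing, for a component of a homotopically essential link gives a homotopically essential link. This is the link composition lemma of \cite{FL}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{AB}, assuming Theorem \ref{main}]
Suppose at most two decompositions are not elementary. For each of these take the side with $\Arb=1$, and for each of the others take the side containing the disks. The attaching curves of the corresponding disjoint pieces form a link isotopic to $L$. Replace each piece of the second kind by the disks in it. The resulting link is essential by (H3), which contradicts Theorem \ref{main}.
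\end{proof}

\section{Abelian and nilpotent coefficients}\label{coefficients}

We begin with the general form of abelian duality.

\begin{lemma}\label{abelian}
Let $\gamma,\beta$ be the attaching curves of $M,M^c$, and let $\delta$ be an element of an abelian group $G$. Then $\gamma\otimes\delta=0$ in $H_1(M;\Z)\otimes G$ if and only if there is a homomorphism $H_1(M^c;\Z)\to G$ taking $\beta$ to $\delta$.
\end{lemma}

\begin{proof}
There are isomorphisms
$$H^1(M^c;G)\cong H^2(D^4,M^c;G)\cong H_2(M,\partial^+M;G),$$
compatible with Alexander duality in $S^3$. If $\phi$ is a class on the left, the corresponding relative class has boundary $\pm\gamma\otimes\phi(\beta)\in H_1(\partial^+M;G)$. Now use the exact sequence of $(M,\partial^+M)$.
\end{proof}

Homology with coefficients in a skew field is used below in the same spirit as in \cite{COT}, \cite{CH}. Let $\Gamma$ be a finitely generated torsion-free nilpotent group, $I$ the augmentation ideal of $\Q\Gamma$, and
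$$\Lambda=\varprojlim\ \Q\Gamma/I^k.$$
This is a local ring with residue field $\Q$; denote its maximal ideal by $\mm$. It contains $\Q\Gamma$ \cite{J}. Its associated graded ring is the enveloping algebra of a finite dimensional Lie algebra \cite{Q}, so $\Lambda$ is a Noetherian domain. It therefore has a skew field of fractions $K$, and the involution $g\mapsto g^{-1}$ extends to $K$. A homomorphism of groups induces a homomorphism of the rings $\Lambda$ which preserves the maximal ideals.

Let $Z$ be a connected space with a homomorphism $\rho\colon\pi_1Z\to\Gamma$. All homology groups are left modules. A loop $g$ has a class $d(g)\in H_1(Z,*;\Lambda)$, whose boundary is $\rho(g)-1$. The map $d$ is the universal crossed homomorphism from $\pi_1Z$ to a $\Lambda$-module. If $\rho(g)=1$, then $d(g)$ lies in the submodule $H_1(Z;\Lambda)$.

A \emph{disk system} $\Delta$ is a union of $n\ge0$ disjoint properly embedded locally flat disks in $D^4$. Let $X_\Delta$ be its exterior, $\pi=\pi_1X_\Delta$, and let $\pi=\pi^1\supset\pi^2\supset\cdots$ be the lower central series. By Alexander duality, $X_\Delta$ has the homology of a wedge of meridians $x_1,\dots,x_n$. By Stallings' theorem \cite{S}, the groups $\pi$, $\pi_1(S^3\smallsetminus\partial\Delta)$ and the free group on the $x_j$ have the same nilpotent quotients. In particular $\pi/\pi^q$ is torsion-free. Call a curve in $X_\Delta$ \emph{invisible} if it lies in $\pi^q$ for all $q$.

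\begin{lemma}\label{exterior}
Fix a homomorphism $\rho\colon\pi\to\Gamma$.
\begin{enumerate}
\item A map from a finite connected graph to $X_\Delta$ which is an isomorphism on $H_1(-;\Z)$ is an isomorphism on homology with coefficients in $\Lambda$ and in $K$. Hence $H_2(X_\Delta;K)=0$, and $H_1(X_\Delta,*;\Lambda)$ is free on $d(x_1),\dots,d(x_n)$.
\item If $g$ is invisible, then $d(g)=0$.
\item If $g\in\pi^q\smallsetminus\pi^{q+1}$ and $\rho$ is the projection to $\pi/\pi^q$, then $d(g)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The compact manifold $X_\Delta$ has the homotopy type of a finite complex. The mapping cone over $\Lambda$ is thus equivalent to a finite free complex which is acyclic modulo $\mm$. Over a local ring such a complex is contractible.

(2) For each $k$, the pair $(d,\rho)$ defines a homomorphism from $\pi$ to the nilpotent group $(\Q\Gamma/I^k)^n\rtimes\Gamma$. All these homomorphisms kill $g$.

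(3) Let $J$ be the augmentation ideal of $\Q\pi$. Left multiplication makes $J/J^{q+1}$ a $\Lambda$-module, and $h\mapsto h-1$ is a crossed homomorphism into it. Since $\pi/\pi^{q+1}$ is free nilpotent, the Magnus expansion shows that $g-1\notin J^{q+1}$. The claim follows from the universal property of $d$.
\end{proof}

\section{Chains of decompositions}\label{chains}

We first isolate the configurations which $\Arb$ has to exclude.

\begin{definition}\label{conflict}
A \emph{single conflict} $(M,\Delta)$ is a piece and a disjoint disk system such that the attaching curve $\gamma$ is not invisible in $X_\Delta$. Its group is $\Gamma=\pi/\pi^q$, where $\gamma\in\pi^q\smallsetminus\pi^{q+1}$.

A \emph{double conflict} $(M_1,M_2,\Delta)$ consists of two pieces and a system of $n\geq 0$ disks, all disjoint, such that both attaching curves $\gamma_1,\gamma_2$ are invisible in $X_\Delta$ and the link $\gamma_1\cup\gamma_2\cup\partial\Delta$ is homotopically essential. Its group is $\Gamma=\pi/\pi^{n+1}$.
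\end{definition}

Note that only the disks, and not the pieces, are removed to form $X_\Delta$. In either case the projection $\rho\colon\pi\to\Gamma$ is trivial on the solid tori of the pieces. Let $E\subset X_\Delta$ be the $3$-manifold obtained from $S^3$ by deleting the interiors of these solid tori and a neighborhood of $\partial\Delta$. The meridian $m$ and the longitude $\lambda$ of each solid torus, based along a common path, define classes in $H_1(E;\Lambda)$.

If $\gamma\subset S^3\smallsetminus\partial\Delta$ is an invisible knot, then
\begin{equation}\label{one}
\gamma\cup\partial\Delta\ \text{ is homotopically trivial.}
\end{equation}
This follows from (H1) and (H2), because the homomorphism $\mu$ of the link $\partial\Delta$ factors through $\pi/\pi^{n+1}$.

\begin{lemma}\label{relations}
For a single conflict there is a relation
$$\lambda=\theta m+\zeta$$
in $H_1(E;\Lambda)$, where $\theta\in\Lambda$ and $\zeta$ is the image of a non-zero $1$-cycle in a wedge of meridians of $\partial\Delta$. For a double conflict there are relations
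$$\lambda_1=\theta_{11}m_1+\theta_{12}m_2,\qquad \lambda_2=\theta_{21}m_1+\theta_{22}m_2,$$
where $\theta_{11},\theta_{22}\in\mm$ and $\theta_{12},\theta_{21}$ are non-zero elements of $\Lambda$.
\end{lemma}

\begin{proof}
The module $H_1(E,*;\Lambda)$ is finitely generated, and it reduces modulo $\mm$ to $H_1(E;\Q)$. By Nakayama's lemma it is generated by the classes of the meridians.

For a single conflict write $d(\lambda)=\theta\, d(m)+\sum\xi_jd(x_j)$. The last sum is a cycle in the wedge, since $d(\lambda)$ and $d(m)$ have zero boundary. In $X_\Delta$ the loop $m$ is trivial and $\lambda$ is homotopic to $\gamma$. Hence some $\xi_j$ is non-zero by Lemma \ref{exterior}(3).

For a double conflict write
$$d(\lambda_2)=\theta_{21}d(m_1)+\theta_{22}d(m_2)+\sum\xi_jd(x_j).$$
Mapping to $X_\Delta$ and using Lemma \ref{exterior}(1),(2), we find that all $\xi_j$ vanish. The augmentation of $\theta_{22}$ is the framing of $\lambda_2$, which is zero.

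It remains to show that $\theta_{21}\ne0$. By \eqref{one} and (H2) there is a homomorphism $\mu$ from $\pi_1E$ to the units of $R(X_0,X_1,\dots,X_n)$ with
$$\mu(m_1)=1+X_0,\qquad \mu(m_2)=1,\qquad \mu(x_j)=1+X_j.$$
Let $V$ be the ideal generated by $X_0$, so that $V^2=0$. Write $\mu=\mu_0+\mu_1$, where $\mu_0$ does not involve $X_0$ and $\mu_1$ takes values in $V$. The homomorphism $\mu_0$ factors through $\Gamma$. Conjugation by $\mu_0$ is a unipotent action on $V$, and so makes $V$ a $\Lambda$-module. The map $g\mapsto\mu_1(g)\mu_0(g)^{-1}$ is a crossed homomorphism into $V$ which vanishes on $m_2$. If $\theta_{21}=0$, it also vanishes on $\lambda_2$. Since $\mu_0(\lambda_2)=1$, this gives $\mu(\lambda_2)=1$. By (H2) the whole link is then homotopically trivial, contrary to the definition of a double conflict. The relation for $\lambda_1$ is obtained by symmetry.
\end{proof}

\begin{definition}
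A \emph{chain} is a sequence of pieces $P_0\subset P_1\subset\dots\subset P_r$, $r\ge0$, with complements $Q_j=P_j^c$, together with disk systems $\Delta_1,\dots,\Delta_r$ such that each $(P_{j-1},Q_j,\Delta_j)$ is a double conflict. It is a chain \emph{from $M$ to $M'$} if $P_0$ is equivalent to $M$ and $P_r$ is equivalent to $M'$.
\end{definition}

The \emph{reverse} of a chain is $Q_r\subset\dots\subset Q_0$, with the same disks. It runs from $(M')^c$ to $M^c$. A chain from $M$ to $M'$ and a chain from $M'$ to $M''$ can be concatenated: apply to the second one a homeomorphism of $D^4$ taking its first term to the last term of the first one. This is where standard embeddings are needed.

Given a chain, let $X$ be the exterior of all its disks, and let $\Gamma=\Gamma_1\times\dots\times\Gamma_r$ be the product of the groups of its conflicts. The inclusions $X\subset X_{\Delta_j}$ give a homomorphism $\rho=(\rho_1,\dots,\rho_r)\colon\pi_1X\to\Gamma$. From now on $\Lambda$ and $K$ refer to this group. Let $Y_j=P_j\cap Q_j$ be the walls and $T_j=\partial Y_j$. Let $E_j$ be the $3$-manifold $E$ of the $j$th conflict; it lies between $T_{j-1}$ and $T_j$.

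Every $T_i$, and every $E_i$ with $i\neq j$, is contained in one of the two solid tori of the $j$th conflict, and $\rho_j$ is trivial there. So the coefficient system is trivial on each $T_i$, and on $E_j$ it is induced from that of the $j$th conflict. The completed group ring of $\Gamma_j$ is a retract of $\Lambda$, so it injects into $\Lambda$.

Let $a_j,b_j$ be the longitudes of $\partial^+P_j,\partial^+Q_j$. They form a basis of $H_1(T_j;K)\cong K^2$. Lemma \ref{relations} gives relations in $H_1(E_j;K)$ of the form
\begin{equation}\label{step}
a_{j-1}=\theta_{11}b_{j-1}+\theta_{12}a_j,\qquad b_j=\theta_{21}b_{j-1}+\theta_{22}a_j.
\end{equation}
Here $\theta_{11},\theta_{22}\in\mm$ and $\theta_{12},\theta_{21}\in\Lambda\smallsetminus\{0\}$ depend on $j$. Changing base paths or orientations multiplies the coefficients by elements of $\pm\Gamma$, which does not affect these properties.

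Call a side $S\in\{P_j,Q_j\}$ \emph{absorbing} in the chain if the map
$$H_1(T_j;K)\longrightarrow H_1(S\cap X;K)$$
is zero. Let $N_j$ be the kernel of $H_1(T_j;K)\to H_1(Y_j;K)$. The next statement is Alexander duality for a chain.

\begin{proposition}\label{duality}
For each $j$ the following hold.
\begin{enumerate}
\item Exactly one of $P_j,Q_j$ is absorbing.
\item $P_j$ is absorbing if and only if $N_j$ is spanned by $a_j-\eta b_j$ for some $\eta\in\mm$. The same holds for $Q_j$, with $a_j$ and $b_j$ interchanged.
\item If $P_{j-1}$ is absorbing, then so is $P_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that $b_j=\epsilon_ja_j$ in $H_1(P_j\cap X;K)$ for some $\epsilon_j\in\mm$. The piece $P_0$ contains no disks and $b_0$ is the meridian of its solid torus, so we may take $\epsilon_0=0$. Given $\epsilon_{j-1}$, the relations \eqref{step} yield
$$\epsilon_j=\theta_{21}\epsilon_{j-1}(1-\theta_{11}\epsilon_{j-1})^{-1}\theta_{12}+\theta_{22}\in\mm.$$
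By symmetry $a_j=\eta_jb_j$ in $H_1(Q_j\cap X;K)$ for some $\eta_j\in\mm$. Note that vectors of the form $b_j-\epsilon a_j$ and $a_j-\eta b_j$, with $\epsilon,\eta\in\mm$, are always linearly independent.

Let $N_P,N_Q\subset H_1(T_j;K)$ be the kernels of the maps to the two sides. They contain $b_j-\epsilon_ja_j$ and $a_j-\eta_jb_j$ respectively. Since $H_2(X;K)=0$, the Mayer--Vietoris sequence gives
$$N_j=N_P\cap N_Q.$$
The wall is a compact orientable $3$-manifold with boundary $T_j$, so Poincar\'e duality over the skew field with involution $K$ shows that $\dim N_j=1$. If $N_P$ and $N_Q$ were both lines, their intersection would be zero. If both were planes, it would be a plane. This proves (1). It also shows that $N_j$ is spanned by $a_j-\eta_jb_j$ when $P_j$ is absorbing, and by $b_j-\epsilon_ja_j$ when $Q_j$ is absorbing. Together with the independence noted above, this proves (2).

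Finally, suppose that $a_{j-1}$ and $b_{j-1}$ vanish in $H_1(P_{j-1}\cap X;K)$. The manifold $P_j\cap X$ contains $P_{j-1}\cap X$ and $E_j$. In its homology the first relation in \eqref{step} gives $a_j=0$, and then the second gives $b_j=0$.
\end{proof}

For $r=0$ this is rational Alexander duality. In particular, a piece is never equivalent to its complement.

The absorbing side of a given wall may change when the chain is lengthened. The following lemma controls the change. For a wall $Y$ of a chain, let $\Gamma_Y\subset\Gamma$ be the image of the fundamental group of $Y$, based at a point of $\partial Y$.

\begin{lemma}\label{stable}
Let a chain $C$ be a consecutive part of a chain $C'$, and let $Y$ be a wall of $C$. If the groups $\Gamma_Y$ and $\Gamma'_Y$ defined by the two chains have Hirsch lengths $h(\Gamma'_Y)\le h(\Gamma_Y)$, then the same side of $Y$ is absorbing in $C$ and in $C'$.
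\end{lemma}

\begin{proof}
The projection $p\colon\Gamma'\to\Gamma$ maps $\Gamma'_Y$ onto $\Gamma_Y$. The kernel of this surjection is torsion-free and has Hirsch length zero, so it is trivial.

Suppose the side $P$, with longitude $a$, is absorbing in $C'$. Then the kernel $N'$ of $H_1(\partial Y;K')\to H_1(Y;K')$ is spanned by $a-\eta b$ with $\eta\in\mm'$. This kernel is obtained by extension of scalars from the corresponding kernel over the skew field of fractions of $\Q\Gamma'_Y$. Clearing denominators, we see that it is also spanned by $ua+vb$ with $u,v\in\Q\Gamma'_Y$. Thus $u\ne0$ and $v=-u\eta$.

The isomorphism $\Gamma'_Y\to\Gamma_Y$ identifies the two coefficient systems on the component of $Y$ containing $\partial Y$. Hence the kernel $N$ for the chain $C$ is spanned by $p(u)a+p(v)b$, and $p(u)\ne0$. Applying the ring homomorphism $p\colon\Lambda'\to\Lambda$ gives $p(v)=-p(u)p(\eta)$. So $N$ is spanned by $a-p(\eta)b$, where $p(\eta)\in\mm$. By Proposition \ref{duality}(2), $P$ is absorbing in $C$. The other side is treated in the same way.
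\end{proof}

\section{Proof of Theorem \ref{main}: reversing a chain}\label{proof}

The theorem will follow from the next two lemmas.

\begin{lemma}\label{cycle}
There is no decomposition $(A,B)$ admitting both a chain from $A$ to $B$ and a chain from $B$ to $A$.
\end{lemma}

\begin{proof}
Suppose both chains exist, and let $c$ bound the number of disks in each of their conflicts. Put $Y=A\cap B$. Call a chain \emph{admissible} if
\begin{itemize}
\item $Y$ is one of its walls,
\item each of its conflicts has at most $c$ disks, and
\item its first and last terms are each equivalent to $A$ or to $B$.
\end{itemize}
The chain with the single term $A$ is admissible, and the reverse of an admissible chain is admissible. For an admissible chain, $\Gamma_Y$ is a nilpotent quotient of class at most $c$ of a fixed finitely generated group. Its Hirsch length is therefore bounded. Choose an admissible chain
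$$C=(P_0\subset\dots\subset P_r)$$
for which it is maximal, and let $Y=Y_j$. After reversing $C$ if necessary, we may assume that $P_j$ is absorbing. By Lemma \ref{stable}, $P_j$ is absorbing in every admissible chain containing $C$ as a consecutive part.

One of the two given chains runs from $P_r$ to $P_r^c$. The reverse of $C$ runs from $P_r^c$ to $P_0^c$. Concatenate $C$, the given chain, and the reverse of $C$, in this order, leaving the first copy of $C$ in place. The result $C'$ is admissible, so $P_j$ is absorbing in $C'$. By Proposition \ref{duality}(3), all later terms of $C'$ are absorbing.

The final part of $C'$ is the image of the reverse of $C$ under a homeomorphism $f$ of $D^4$. In particular $f(P_j^c)$ is a later term of $C'$, and it is absorbing. On the other hand, the reverse of $f^{-1}(C')$ is an admissible chain containing $C$ as a consecutive part, so $P_j$ is absorbing in it. This says that $f(P_j)$ is absorbing in $C'$. Both sides of the wall $f(Y)$ are now absorbing in $C'$, contradicting Proposition \ref{duality}(1).
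\end{proof}

\begin{lemma}\label{ends}
There is no chain $P_0\subset\dots\subset P_r$ such that both $Q_0$ and $P_r$ belong to single conflicts.
\end{lemma}

\begin{proof}
Let the single conflicts be $(Q_0,\Delta_0)$ and $(P_r,\Delta_{r+1})$. Thus $\Delta_0\subset P_0$ and $\Delta_{r+1}\subset Q_r$. Let $X$ be the exterior of $\Delta_0\cup\dots\cup\Delta_{r+1}$, and let $\Gamma$ be the product of the groups of all $r+2$ conflicts. The solid torus of either single conflict contains all the tori $T_j$, and also the manifolds $E$ of all the other conflicts. So, as before, the coefficients are trivial on the tori and all the relations of Lemma \ref{relations} hold in $H_1(X;K)$.

Let $U_j$ be the image of $H_1(T_j;K)$ in $H_1(X;K)$. It has dimension at most one, because $T_j$ bounds $Y_j\subset X$. Since $\theta_{12}$ and $\theta_{21}$ are invertible in $K$, the relations \eqref{step} show that $U_0=U_1=\dots=U_r$. The relations of the two single conflicts show that this subspace contains their classes $\zeta_0$ and $\zeta_{r+1}$.

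Take the wedges of meridians of the systems $\Delta_j$, and join their base points by arcs in the pattern of a tree. This gives a graph $G$ and a map $G\to X$ to which Lemma \ref{exterior}(1) applies. The classes $\zeta_0,\zeta_{r+1}$ come from non-zero cycles with disjoint supports in $G$. They are therefore linearly independent in $H_1(G;K)\cong H_1(X;K)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Regard the equivalence class $[M]$ of a piece as a Boolean literal with negation $[M^c]$. Impose the clause $\neg[M]$ for each single conflict, and the clause $\neg[M_1]\vee\neg[M_2]$ for each double conflict. The implication graph has an edge $[M]\to[M^c]$ for each clause of the first kind, and edges $[M_1]\to[M_2^c]$ and $[M_2]\to[M_1^c]$ for each clause of the second kind.

Suppose the clauses cannot all be satisfied. By compactness, the same is true of finitely many of them. By the standard criterion for clauses with at most two literals \cite{APT}, there is then a decomposition $(A,B)$ with directed paths from $[A]$ to $[B]$ and from $[B]$ to $[A]$.

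A path consisting of edges of the second kind is realized by a chain, by concatenation. By Lemma \ref{cycle}, one of our two paths must contain an edge of the first kind. Say it is the path starting at $[A]$. Stopping before the first such edge, we get a chain $C$ from $A$ to a piece $M$ which belongs to a single conflict.

If the other path also contains an edge of the first kind, it gives in the same way a chain $C_1$ from $B$ to a piece $M'$ belonging to a single conflict. The reverse of $C$ followed by $C_1$ is then a chain from $M^c$ to $M'$. Otherwise the other path is realized by a chain $C_2$ from $B$ to $A$. The reverse of $C$, followed by $C_2$ and then by $C$, is a chain from $M^c$ to $M$. Both cases contradict Lemma \ref{ends}.

So there is a truth assignment $\Arb$ satisfying all the clauses. It has property (1) by construction. Consider a configuration as in (2). No piece with $\Arb=1$ belongs to a single conflict, so the attaching curves are invisible. If there is at most one piece, the link is homotopically trivial by (H1) and \eqref{one}. If there are two, they do not form a double conflict with the disks, so again the link is homotopically trivial.
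\end{proof}

\noindent\emph{Remark.} Two things change if a third piece is allowed in place of the disks. Chains are replaced by trees, and the complement of a general piece has non-trivial $H_2$, so the Mayer--Vietoris argument in Proposition \ref{duality} no longer applies.

\section{Proof of Theorem \ref{tensor}: non-standard embeddings}\label{reembedding}

Everything in this section is smooth, and homology has integer coefficients. Let $S_g$ be the oriented surface of genus $g$ with one boundary component. We use the following result of Krushkal \cite[Section 5]{K1}.

\begin{lemma}\label{model}
For every $g\geq1$ there is a decomposition $D^4=A^g\cup B^g$ such that $A^g$ embeds in $S_g\times D^2$ and $B^g$ embeds in the collar $S^1\times D^2\times[0,1]$, in both cases properly and with attaching curve going to attaching curve.
\end{lemma}

Both embeddings may be taken to be the standard ones on the attaching solid tori. Indeed, reflections of the solid torus extend over both targets, and meridional twists extend over the collar. For $A^g$ no twist is needed: in the source and in the target, the zero framing is the one for which a surface spanning the attaching curve has self-intersection zero.

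\begin{proof}[Proof of Theorem \ref{tensor}]
Let $(A,B)$ be a decomposition with attaching curves $\alpha,\beta$. Lemma \ref{abelian}, applied to the identity map of $H_1B$, gives $\alpha\otimes\beta=0$. This proves necessity.

For the converse we may assume that $M$ and $N$ are connected. Give $M$ a handle decomposition relative to $\partial^+M$ without $0$-handles, and let $M_2$ be the union of the collar and the handles of index $1$ and $2$. Then $H_1M_2=H_1M$, and the wall of $M_2$ is connected. So $M_2^c$ is connected, and it is built on its solid torus with handles of index $1$, $2$ and $3$. Let $B_0$ be the result of omitting the $3$-handles, and put $A_0=B_0^c$.

The manifold $A_0$ is obtained from $M_2$ by attaching $1$-handles to its connected wall. It is therefore a boundary sum of $M_2$ with copies of $S^1\times D^3$, and hence $A_0\hookrightarrow M$. Since $H_1B_0=H_1M_2^c$, Lemma \ref{abelian} provides a homomorphism $\phi\colon H_1B_0\to H_1N$ taking the attaching curve $\beta$ to $\delta$.

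Write $B_0=U\cup(2\text{-handles})$, where $U$ is the collar with the $1$-handles and the $2$-handles are attached along a framed link $(J_1,\dots,J_l)$. Let $W_g$ be obtained from $U$ by attaching copies of $S_g\times D^2$ along the same framed link. We claim that $W_g$ embeds in $N$ for large $g$, with $\beta$ going to $\delta$.

Position $N$ so that $\delta=\beta$, and make the collar in $U$ thin enough to lie in $N$. The complement of the collar in $D^4$ is simply connected, and homotopic systems of arcs in a $4$-manifold are isotopic. So after an ambient isotopy of $B_0$, fixing the collar, we may assume that $U\subset N$ and that the map $H_1U\to H_1N$ is induced by $\phi$. The cores $D_i$ of the $2$-handles are still disjoint framed disks in $D^4\smallsetminus\operatorname{int}U$, although they need not lie in $N$.

Each $J_i$ is null-homologous in $N$. Removing a collar and arcs does not change $H_1$, so $J_i$ bounds a $2$-chain $\Sigma_i$ in $N\smallsetminus\operatorname{int}U$. The group $H_2(D^4\smallsetminus\operatorname{int}U)$ is generated by the belt spheres of the $1$-handles, and these lie in $N$. Adding multiples of them to $\Sigma_i$, we arrange that $\Sigma_i-D_i$ is null-homologous in $D^4\smallsetminus\operatorname{int}U$. Then
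$$\Sigma_i\cdot\Sigma_j=D_i\cdot D_j=0$$
for all $i,j$, where self-intersections are measured using the framing of $J_i$.

Represent each $\Sigma_i$ by a connected embedded oriented surface. The intersection points of $\Sigma_i$ and $\Sigma_j$ can be paired with opposite signs. Each pair is removed by adding to $\Sigma_j$ a tube along an arc in $\Sigma_i$ which misses the other intersection points. We obtain disjoint surfaces over which the framings extend, and after adding trivial tubes they have a common genus $g\ge1$. The union of $U$ and their neighborhoods is a copy of $W_g$ in $N$. This proves the claim.

Finally, identify each $2$-handle of $B_0$ with the ball $A^g\cup B^g$ of Lemma \ref{model}, so that $\partial^+A^g$ is its attaching solid torus and $\partial^+B^g$ is its belt solid torus. Set
$$B=U\cup(\text{copies of }A^g),\qquad A=A_0\cup(\text{copies of }B^g).$$
This is a decomposition of $D^4$. The side $B$ embeds in $W_g$, so $B\hookrightarrow N$. The side $A$ embeds in the union of $A_0$ with collars on solid tori in its wall. This union is diffeomorphic to $A_0$, so $A\hookrightarrow M$.
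\end{proof}

\begin{proof}[Proof of Corollary \ref{intrinsic}]
Suppose there is a homomorphism $H_1M\to H_1M'$ taking $\gamma$ to $\gamma'$, and let $\beta$ be the attaching curve of $M^c$. Since $\gamma\otimes\beta=0$, we also have $\gamma'\otimes\beta=0$. Theorem \ref{tensor} gives a decomposition with $A\hookrightarrow M'$ and $B\hookrightarrow M^c$. Hence
$$1=\mathcal B(A)+\mathcal B(B)\le\mathcal B(M')+1-\mathcal B(M),$$
that is, $\mathcal B(M)\le\mathcal B(M')$. For an isomorphism the inequality holds in both directions.
\end{proof}

\end{document}
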